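\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pm}{\mathcal{P}_m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A resolvent approach to pseudo-relativistic equations]
{A resolvent approach to semilinear pseudo-relativistic equations on a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems of Choi, Hong and Seok on the Dirichlet problem
\[
(\sqrt{-\Delta+m^2}-m)u=|u|^{p-1}u\quad\textrm{in}~\Omega.
\]
These are $(i)$ existence of a positive least energy solution for all $m>0$ when $1<p\leq\frac{n+1}{n-1}$; $(ii)$ nonexistence on star-shaped domains when $p\geq\frac{n+2}{n-2}$; $(iii)$ existence for large $m$ in the remaining range, near a non-degenerate solution of the Lane-Emden equation. All three follow from one formula, which writes the inverse of the operator as a positive combination of resolvents of the Laplacian. No extension problem, Palais-Smale analysis, Pohozaev identity or multiplier theorem is needed. In $(iii)$ we obtain the convergence rate $m^{-2}$ in $C^1(\overline\Omega)$ for the whole range of $p$.
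\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is a smooth bounded domain in $\R^n$ with $n\geq3$, and $p>1$, $m>0$. We consider the problem
\begin{equation}\label{eq-main}
\left\{\begin{aligned}
\Pm u&=|u|^{p-1}u&&\textrm{in}~\Omega,\\
u&=0&&\textrm{on}~\partial\Omega,
\end{aligned}\right.
\end{equation}
where the pseudo-relativistic operator $\Pm=\sqrt{-\Delta+m^2}-m$ is understood as a function of the Dirichlet Laplacian.

For small $m$ this operator is close to $\sqrt{-\Delta}$, which was studied by Cabr\'e and Tan \cite{CT,T} and has critical exponent $\frac{n+1}{n-1}$. For large $m$ the operator $2m\Pm$ is close to $-\Delta$, and one is led to the Lane-Emden equation
\begin{equation}\label{eq-LE}
-\Delta u=|u|^{p-1}u\quad\textrm{in}~\Omega,\qquad u=0\quad\textrm{on}~\partial\Omega,
\end{equation}
with critical exponent $\frac{n+2}{n-2}$. Choi, Hong and Seok \cite{CHS} proved one theorem for each of the three ranges of $p$ separated by these exponents. Our purpose is to give simpler proofs of their theorems. We start from the formula
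\begin{equation}\label{eq-K}
K:=\Pm^{-1}=2mR_0+\frac2\pi\int_0^\infty\rho(s)R_s\,ds,\qquad
\rho(s)=\sqrt{\big(1-m^2/s^2\big)_+},
\end{equation}
where $R_s=(-\Delta+s^2)^{-1}$ is the Dirichlet resolvent. Since the weights are positive, the maximum principle and the Dirichlet principle for $-\Delta+s^2$ pass directly to $K$.

The first theorem concerns the action\footnote{In \cite{CHS} the last term of $I_m$ is printed with a plus sign. With either sign, $I_m(u)$ is a fixed positive multiple of $\int_\Omega|u|^{p+1}$ on solutions of \eqref{eq-main}, so Theorem \ref{thm-1} is unaffected.}
\[
I_m(u)=\int_\Omega\frac12|(-\Delta+m^2)^{1/4}u|^2-\frac m2u^2-\frac1{p+1}|u|^{p+1}\,dx.
\]

\begin{thm}[{\cite[Theorem 1.1]{CHS}}]\label{thm-1}
If $1<p\leq\frac{n+1}{n-1}$, then for every $m>0$ there is a positive solution of \eqref{eq-main} which lies in $C^{2,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1)$ and has the least action among all nontrivial solutions.
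\end{thm}

The proof in \cite{CHS} takes place on the cylinder $\Omega\times\R_+$. It uses the Nehari manifold in the subcritical case, and the mountain pass theorem, a Palais-Smale analysis and four bubble estimates in the critical case. Positivity and regularity are adapted from other papers.

We treat both cases together by maximizing $\int_\Omega gKg$ over the unit ball of $L^{(p+1)/p}(\Omega)$. By uniform convexity, a maximizing sequence almost solves the equation, so it is enough to see that its weak limit is not zero. For critical $p$ this holds because, by \eqref{eq-K}, the kernel of $K$ exceeds the Riesz kernel on a small ball. Positivity and minimality of the action are then immediate.

The use of a strict inequality between best constants is that of Brezis and Nirenberg \cite{BN}; see \cite{AS} for a dual formulation and \cite{T} for $\sqrt{-\Delta}$. Closest to our argument is the work of Dou and Zhu \cite{DZ} on integral equations with the explicit kernel $|x-y|^{\alpha-n}+\lambda|x-y|^{\alpha+1-n}$, and Lemma \ref{lem-strict} is a version of their test function computation. What we add is that $K$ is trapped between two such kernels, with $\alpha=1$ and $\lambda>0$, on a small ball.

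The second theorem is a nonexistence result.

\begin{thm}[{\cite[Theorem 1.2]{CHS}}]\label{thm-2}
If $\Omega$ is star-shaped and $p\geq\frac{n+2}{n-2}$, then for every $m>0$ the only bounded solution of \eqref{eq-main} is $u=0$.
\end{thm}

In \cite{CHS} this is derived from a Pohozaev identity on the cylinder and unique continuation. We instead compare $|u|^{p-1}u$ with its dilations, using H\"older's inequality and the Dirichlet principle. Scaling inequalities were used in place of Pohozaev identities by Ros-Oton and Serra \cite{RS}, for nonlocal operators with exterior conditions. For the spectral fractional Laplacian, a different argument without the extension is given in \cite{BBGT}.

For the last theorem, a solution $u_\infty\in H_0^1(\Omega)$ of \eqref{eq-LE} is called \textit{non-degenerate} if $-\Delta-p|u_\infty|^{p-1}$ has trivial kernel in $H_0^1(\Omega)$.

\begin{thm}[{cf.\ \cite[Theorem 1.3]{CHS}}]\label{thm-3}
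Let $\frac{n+1}{n-1}<p<\frac{n+2}{n-2}$, and let $u_\infty\neq0$ be a non-degenerate solution of \eqref{eq-LE}. Then there are $m_0,C>0$ such that for each $m>m_0$ the problem \eqref{eq-main} has a nontrivial solution $u_m\in C^2(\overline\Omega)\cap W_0^{1,n}(\Omega)$ with
\[
\big\|(2m)^{\frac1{p-1}}u_m-u_\infty\big\|_{C^1(\overline\Omega)}\leq\frac C{m^2}.
\]
\end{thm}

This contains the estimate of \cite{CHS}, which is in $W_0^{1,n}(\Omega)$ with rate $m^{-2}$ for $p>2$ and $m^{-1}$ for $p\leq2$. As in \cite{CHS,CHS2}, and earlier in \cite{Le} for the Hartree equation, we perturb a non-degenerate solution. The operator bounds for this step are obtained in \cite{CHS} from a generalized H\"ormander-Mikhlin theorem. Here they follow from \eqref{eq-K} and the maximum principle.

We use no result of \cite{CHS}, and none on other nonlocal boundary value problems. Besides basic functional analysis, we rely on the classical theory of the Dirichlet Laplacian \cite{GT} and on the Hardy-Littlewood-Sobolev inequality with Lieb's optimizer. The latter is the dual form of the sharp Sobolev inequality quoted in \cite{CHS}.

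Section \ref{sec-pre} contains the proof of \eqref{eq-K}, the kernel bounds and the regularity of solutions. Theorem \ref{thm-2} is proved in Section \ref{sec-non}, Theorem \ref{thm-1} in Section \ref{sec-ex}, and Theorem \ref{thm-3} in Section \ref{sec-sup}.

\smallskip
\noindent\textbf{Notations.}

\noindent - $f(u)=|u|^{p-1}u$, $q=p+1$ and $q'=q/p$. Thus $\|f(u)\|_{q'}=\|u\|_q^p$.

\noindent - $\|\cdot\|_r$ is the $L^r$ norm and $\la g,h\ra=\int gh\,dx$. Functions on $\Omega$ are extended by zero unless stated otherwise.

\noindent - For $0<\alpha<2$, $C^\alpha$ stands for $C^{0,\alpha}(\overline\Omega)$, $C^1(\overline\Omega)$ or $C^{1,\alpha-1}(\overline\Omega)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The functions in $C^\alpha$ which vanish on $\partial\Omega$ form the subspace $C_0^\alpha$.

\noindent - The positive constants $c,C$ may depend on $m$, except in Lemma \ref{lem-res} and Section \ref{sec-sup}.

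\section{Preliminary results}\label{sec-pre}

\subsection{The operator and notions of solutions}
Let $\{\phi_i\}$ be an orthonormal basis of $L^2(\Omega)$ of Dirichlet eigenfunctions, with eigenvalues $\lambda_i$ and $\phi_1>0$. By definition,
\[
\Pm\phi_i=\big(\sqrt{\lambda_i+m^2}-m\big)\phi_i.
\]
These eigenvalues are comparable to $\sqrt{\lambda_i}$, so $\Pm$ is an isomorphism from $H_0^1(\Omega)$ onto $L^2(\Omega)$. Its inverse $K$ is bounded, symmetric and positive definite on $L^2(\Omega)$.

A \textit{(strong) solution} of \eqref{eq-main} is a function $u\in H_0^1(\Omega)$ with $\Pm u=f(u)\in L^2(\Omega)$. Equivalently, $f(u)\in L^2(\Omega)$ and
\begin{equation}\label{eq-int}
u=Kf(u).
\end{equation}
For a \textit{weak solution} one asks only that $u$ lie in the form domain $H_0^{1/2}(\Omega)$ of $\Pm$, that $f(u)\in L^{2n/(n+1)}(\Omega)$, and that the equation hold when tested against $H_0^{1/2}(\Omega)$. The proofs below cover both notions.

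\subsection{The resolvent formula}
For $s\geq0$, let
\[
\Gamma_s(x)=\int_0^\infty(4\pi t)^{-n/2}e^{-s^2t-|x|^2/(4t)}\,dt
\]
be the fundamental solution of $-\Delta+s^2$ on $\R^n$. It is positive and radially decreasing. For $s>0$ we have $\Gamma_s(x)=s^{n-2}\Gamma_1(sx)$, and $\Gamma_1$ has integral one and decays exponentially. Hence there are constants $a_n,b_n>0$ with
\[
J_1(x):=\frac2\pi\int_0^\infty\Gamma_s(x)\,ds=a_n|x|^{1-n},\qquad J_2(x):=\Gamma_0(x)=b_n|x|^{2-n}.
\]
We also write $J_1,J_2$ for convolution with these kernels.

\begin{lem}\label{lem-K}
Formula \eqref{eq-K} holds, and $K$ has a symmetric kernel satisfying
\begin{equation}\label{eq-upper}
0<K(x,y)\leq J_1(x-y)+2mJ_2(x-y)\leq C|x-y|^{1-n}\qquad(x,y\in\Omega).
\end{equation}
Moreover, each point of $\Omega$ is the center of a ball $B\subset\Omega$ such that
\begin{equation}\label{eq-lower}
K(x,y)\geq J_1(x-y)+\frac m2J_2(x-y)\qquad(x,y\in B).
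\end{equation}
\end{lem}

\begin{proof}
For $\lambda>0$,
\[
\frac1{\sqrt{\lambda+m^2}-m}-\frac{2m}\lambda=\frac1{m+\sqrt{\lambda+m^2}}
=\frac2\pi\int_0^\infty\frac{t^2\,dt}{(t^2+m^2)(t^2+m^2+\lambda)}
=\frac2\pi\int_0^\infty\frac{\rho(s)\,ds}{\lambda+s^2},
\]
by partial fractions and the substitution $s^2=t^2+m^2$. Taking $\lambda=\lambda_i$ gives \eqref{eq-K}. The integral converges in the operator norm of $L^2(\Omega)$, since $\rho=0$ on $(0,m]$ and $\|R_s\|\leq s^{-2}$. Thus, if $G_s$ is the Green function of $-\Delta+s^2$ on $\Omega$,
\[
K(x,y)=2mG_0(x,y)+\frac2\pi\int_0^\infty\rho(s)G_s(x,y)\,ds.
\]
Let $\bar y$ be a point of $\partial\Omega$ nearest to $y$. The function $\Gamma_s(\cdot-y)-G_s(\cdot,y)$ solves the homogeneous equation, with boundary values between $0$ and $\Gamma_s(\bar y-y)$. So the maximum principle gives
\[
\Gamma_s(x-y)-\Gamma_s(\bar y-y)\leq G_s(x,y)\leq\Gamma_s(x-y),
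\]
and it also gives $0<G_s\leq G_0$. As $0\leq\rho\leq1$, this proves \eqref{eq-upper}.

On $(m,\infty)$ the function $\rho$ has the primitive $\sqrt{s^2-m^2}-m\arccos(m/s)$, whence $\frac2\pi\int_0^\infty(1-\rho)\,ds=m$. Using $\rho G_s\geq G_s-(1-\rho)G_0$, we obtain
\[
K(x,y)\geq mG_0(x,y)+\frac2\pi\int_0^\infty G_s(x,y)\,ds\geq(J_1+mJ_2)(x-y)-(J_1+mJ_2)(\bar y-y).
\]
When $B$ shrinks to a point of $\Omega$, the subtracted term stays bounded, while $J_2(x-y)\to\infty$ uniformly for $x,y\in B$. This proves \eqref{eq-lower}.
\end{proof}

\subsection{Riesz potentials}
The Hardy-Littlewood-Sobolev inequality states that
\begin{equation}\label{eq-HLS}
\|J_1g\|_r\leq C_r\|g\|_a\qquad\textrm{if}\quad\frac n{n-1}<r<\infty,\quad\frac1a=\frac1r+\frac1n.
\end{equation}
Let $N$ be the best constant on $\R^n$ in its special case
\begin{equation}\label{eq-sharp}
|\la g_1,J_1g_2\ra|\leq N\|g_1\|_{\frac{2n}{n+1}}\|g_2\|_{\frac{2n}{n+1}}.
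\end{equation}
By Lieb's theorem \cite{L} (see also \cite[Theorem 4.3]{LL}), equality holds for $g_1=g_2=h$, where
\[
h(x)=c_n(1+|x|^2)^{-\frac{n+1}2},\qquad c_n>0,\quad\|h\|_{\frac{2n}{n+1}}=1.
\]

By \eqref{eq-upper}, the bound \eqref{eq-HLS} holds for $K$ too. In particular, $K$ maps $L^{2n/(n+1)}(\Omega)$ to $L^{2n/(n-1)}(\Omega)$. If $u$ is a weak solution, testing with $\phi_i$ shows that $u$ and $Kf(u)$ have the same Fourier coefficients. Hence weak solutions also satisfy \eqref{eq-int}, and they lie in $L^{2n/(n-1)}(\Omega)$.

We recall a standard compactness criterion.

\begin{lem}\label{lem-cpt}
Let $j\in\{1,2\}$, $1<a\leq b<\infty$ and $\frac1a-\frac1b<\frac jn$. An integral operator whose kernel is bounded in absolute value by $C|x-y|^{j-n}$ is compact from $L^a(\Omega)$ to $L^b(\Omega)$.
\end{lem}

\begin{proof}
By Young's inequality, the part of the kernel with $|x-y|<\delta$ defines an operator whose norm tends to zero with $\delta$. The rest of the kernel is bounded, so it takes weakly null sequences to uniformly bounded sequences which tend to zero pointwise, and hence in $L^b(\Omega)$.
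\end{proof}

\subsection{Regularity of solutions}
We need three consequences of the maximum principle. The third is used only in Section \ref{sec-sup}.

\begin{lem}\label{lem-res}
Let $s>0$, $g\in L^\infty(\Omega)$ and $w=R_sg$. With constants independent of $s$ and $g$, the following hold.
\begin{enumerate}
\item $\|w\|_\infty\leq s^{-2}\|g\|_\infty$ and $\|\Delta w\|_\infty\leq2\|g\|_\infty$.
\item If $g\in C_0^\alpha$ with $0<\alpha<2$, then $\|\Delta w\|_\infty\leq Cs^{-\alpha}\|g\|_{C^\alpha}$.
\item If $g\in C_0^1$, then $\|w\|_{C^1}\leq Cs^{-2}\|g\|_{C^1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Compare $w$ with the constants $\pm s^{-2}\|g\|_\infty$, and use $\Delta w=s^2w-g$.

(2) Let $\|g\|_{C^\alpha}=1$, and extend $g$ to a compactly supported $\tilde g\in C^\alpha(\R^n)$ of norm at most $C$. Then $|\tilde g(x+z)+\tilde g(x-z)-2\tilde g(x)|\leq C|z|^\alpha$. Since $s^2\Gamma_s(z)=s^n\Gamma_1(sz)$ is an even probability density, $W=\Gamma_s*\tilde g$ satisfies $|s^2W-\tilde g|\leq Cs^{-\alpha}$ on $\R^n$. In particular, $s^2|W-w|\leq Cs^{-\alpha}$ on $\partial\Omega$, where $g=w=0$. As $(-\Delta+s^2)(W-w)=0$ in $\Omega$, the same bound holds in $\Omega$. Hence $|\Delta w|=|s^2w-g|\leq Cs^{-\alpha}$.

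(3) Let $\|g\|_{C^1}=1$, so that $w\in C^2(\overline\Omega)$. By Hopf's lemma $|g|\leq C\phi_1$, and thus $|w|\leq CR_s\phi_1\leq Cs^{-2}\phi_1$. Therefore $|\nabla w|\leq Cs^{-2}$ on $\partial\Omega$. Since $(-\Delta+s^2)\partial_iw=\partial_ig$ weakly, comparison with constants gives this bound in all of $\Omega$.
\end{proof}

The first step of the next proof is the splitting of Brezis and Kato \cite{BK}, in the form known as regularity lifting \cite{CL}.

\begin{prop}\label{prop-reg}
Let $u$ satisfy \eqref{eq-int}. Assume either that $u\in L^\infty(\Omega)$, or that $p\leq\frac{n+1}{n-1}$ and $u\in L^q(\Omega)$. Then $u\in C^{2,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1)$ and $u=0$ on $\partial\Omega$. In particular, $u$ is a strong solution.
\end{prop}

\begin{proof}
\textit{Step 1: $u$ is bounded.} In the second case $(p-1)n\leq q$, so $V=|u|^{p-1}1_{\{|u|>M\}}$ tends to zero in $L^n(\Omega)$ as $M\to\infty$. By \eqref{eq-upper}, \eqref{eq-HLS} and H\"older's inequality, we may fix $M$ so that $T\varphi=K(V\varphi)$ has norm at most $\frac12$ on both $L^q(\Omega)$ and $L^{2np}(\Omega)$. The function $b=u-Tu=K(f(u)1_{\{|u|\leq M\}})$ is bounded. So the series $u=\sum_{j\geq0}T^jb$ converges in both spaces, and $f(u)\in L^{2n}(\Omega)$. Now \eqref{eq-upper} and H\"older's inequality give $u\in L^\infty(\Omega)$.

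\textit{Step 2: $g=f(u)$ lies in $C_0^\alpha$ for some $\alpha>1$.} Put $w_s=R_sg$, so that
\begin{equation}\label{eq-uw}
u=2mw_0+\frac2\pi\int_m^\infty\rho(s)w_s\,ds.
\end{equation}
The $W^{2,r}$ estimates and Morrey's inequality give $w_s\in C_0^\sigma$ and $\|w_s\|_{C^\sigma}\leq C\|\Delta w_s\|_\infty$ for each $0<\sigma<2$. Suppose that $\|\Delta w_s\|_\infty\leq Cs^{-\alpha}$ for some $\alpha\in[0,1)$. For $0<\theta<1$, interpolation of H\"older norms yields
\[
\|w_s\|_{C^{\theta\sigma}}\leq C\|w_s\|_\infty^{1-\theta}\|w_s\|_{C^\sigma}^\theta\leq Cs^{-2+\theta(2-\alpha)}.
\]
This is integrable on $(m,\infty)$ if $\theta<\frac1{2-\alpha}$, so $u\in C_0^\beta$ for all $\beta<\frac2{2-\alpha}$. By Lemma \ref{lem-res}(1) we may take $\alpha=0$, and we get $u,g\in C_0^{1/2}$. By Lemma \ref{lem-res}(2) we may then take $\alpha=\frac12$, and we get $u\in C_0^{5/4}$. As $f'$ is locally H\"older continuous, $g\in C_0^\alpha$ for some $\alpha\in(1,2)$.

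\textit{Step 3: conclusion.} With this $\alpha$ and $s\geq m$, we have $\|\Delta w_s\|_\infty\leq Cs^{-\alpha}$ and $\|\Delta w_s\|_{C^1}=\|s^2w_s-g\|_{C^1}\leq Cs^2$. Hence $\|\Delta w_s\|_{C^\gamma}\leq Cs^{-\alpha+\gamma(\alpha+2)}$, which is integrable on $(m,\infty)$ for small $\gamma>0$. By \eqref{eq-uw}, $\Delta u\in C^\gamma$. Schauder theory gives $u\in C^{2,\gamma}(\overline\Omega)$.
\end{proof}

\section{Nonexistence result (Proof of Theorem \ref{thm-2})}\label{sec-non}

We show that shrinking $g=f(u)$ with its $L^{q'}$ norm fixed raises $\la g,Kg\ra$ to first order, while the equation allows a gain of second order at most.

\begin{proof}[Proof of Theorem \ref{thm-2}]
After a translation, $\tau\Omega\subset\Omega$ for $0<\tau<1$. Suppose that $u\neq0$ is a bounded solution, and set
\[
g=f(u),\qquad g_\tau(x)=\tau^{-n/q'}g(x/\tau).
\]
By Proposition \ref{prop-reg}, $g$ is Lipschitz on $\R^n$, so $\|g_\tau-g\|_2=O(1-\tau)$ as $\tau\to1^-$. H\"older's inequality gives $\la g_\tau,u\ra\leq\|g\|_{q'}\|u\|_q=\la g,u\ra$. Since $Kg=u$, it follows that
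\begin{equation}\label{eq-second}
\la g_\tau,Kg_\tau\ra-\la g,Kg\ra=2\la g_\tau-g,u\ra+\la g_\tau-g,K(g_\tau-g)\ra\leq C(1-\tau)^2.
\end{equation}

For a lower bound, let $s\geq0$ and recall the Dirichlet principle
\[
\la g_\tau,R_sg_\tau\ra=\max_{\varphi\in H_0^1(\Omega)}\int_\Omega2g_\tau\varphi-|\nabla\varphi|^2-s^2\varphi^2\,dx.
\]
Let $v=R_{\tau s}g$. As $\tau\Omega\subset\Omega$, we may take $\varphi(x)=\tau^{2-n/q'}v(x/\tau)$. With $\kappa=n+2-2n/q'$, this gives
\[
\la g_\tau,R_sg_\tau\ra\geq\tau^\kappa\int_\Omega2gv-|\nabla v|^2-\tau^2s^2v^2\,dx=\tau^\kappa\la g,R_{\tau s}g\ra.
\]
The assumption $p\geq\frac{n+2}{n-2}$ says that $\kappa\leq0$, so $\tau^\kappa\geq1$. Also
$\frac1{\lambda+\tau^2s^2}-\frac1{\lambda+s^2}\geq\frac{(1-\tau^2)s^2}{(\lambda+s^2)^2}$ for $\lambda>0$. Therefore
\[
\la g_\tau,R_sg_\tau\ra-\la g,R_sg\ra\geq(1-\tau^2)s^2\|R_sg\|_2^2.
\]
Inserting this in \eqref{eq-K}, we find
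\[
\la g_\tau,Kg_\tau\ra-\la g,Kg\ra\geq(1-\tau^2)\,\frac2\pi\int_m^\infty\rho(s)s^2\|R_sg\|_2^2\,ds.
\]
The integral is positive because $g\neq0$, and it does not depend on $\tau$. This contradicts \eqref{eq-second} as $\tau\to1^-$.
\end{proof}

\section{Existence in $H^{1/2}$ subcritical and critical cases (Proof of Theorem \ref{thm-1})}\label{sec-ex}

Let $1<p\leq\frac{n+1}{n-1}$. Then $K$ is bounded from $L^{q'}(\Omega)$ to $L^q(\Omega)$, and
\[
\Lambda:=\sup\big\{\la g,Kg\ra~:~g\in L^{q'}(\Omega),~\|g\|_{q'}\leq1\big\}\in(0,\infty).
\]
The form $\la g,Kg\ra$ is nonnegative on $L^2(\Omega)$, and by density on $L^{q'}(\Omega)$. The Cauchy-Schwarz inequality for this form and duality give
\begin{equation}\label{eq-norm}
\|Kg\|_q\leq\Lambda\|g\|_{q'}.
\end{equation}

\begin{lem}\label{lem-strict}
If $p=\frac{n+1}{n-1}$, then $\Lambda>N$.
\end{lem}

\begin{proof}
Here $q'=\frac{2n}{n+1}$. We may assume that the ball $B$ in \eqref{eq-lower} is centered at the origin. For small $\varepsilon>0$, let $h_\varepsilon(x)=\varepsilon^{-(n+1)/2}h(x/\varepsilon)$ and $g=h_\varepsilon1_B$. By scaling, $\|h_\varepsilon\|_{q'}=1$, $\la h_\varepsilon,J_1h_\varepsilon\ra=N$, and
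\[
\|h_\varepsilon-g\|_{q'}^{q'}=\int_{\R^n\setminus\varepsilon^{-1}B}h^{q'}\,dx\leq C\varepsilon^n,\qquad
\la g,J_2g\ra=\varepsilon\big\la h1_{\varepsilon^{-1}B},J_2(h1_{\varepsilon^{-1}B})\big\ra\geq c\varepsilon.
\]
By \eqref{eq-sharp}, $\la g,J_1g\ra\geq N-2N\|h_\varepsilon-g\|_{q'}$. Hence \eqref{eq-lower} gives
\[
\Lambda\geq\la g,Kg\ra\geq N-C\varepsilon^{\frac{n+1}2}+\frac{cm}2\varepsilon>N
\]
when $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}]
Since the kernel of $K$ is positive, there is a maximizing sequence for $\Lambda$ of the form $g_k=v_k^p$, with $v_k\geq0$ and $\|v_k\|_q=1$. Put $w_k=\Lambda^{-1}Kg_k$. Then $\|w_k\|_q\leq1$ by \eqref{eq-norm}, and
\[
\|v_k+w_k\|_q\geq\la g_k,v_k+w_k\ra\to2.
\]
As $q>2$, Clarkson's inequality gives $\|v_k-w_k\|_q^q\leq2^q-\|v_k+w_k\|_q^q\to0$.

Along a subsequence, $g_k\rightharpoonup g$ in $L^{q'}(\Omega)$. By Lemma \ref{lem-cpt}, $K$ is compact on $L^{q'}(\Omega)$. So $w_k$, and with it $v_k$, converges in $L^{q'}(\Omega)$ to $v:=\Lambda^{-1}Kg$. Along a further subsequence $v_k\to v$ almost everywhere, which identifies the weak limit $g$ as $v^p$. Thus
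\[
\Lambda v=K(v^p),\qquad v\geq0,\qquad\|v\|_q\leq1.
\]

Suppose that $v=0$, so that $g_k\rightharpoonup0$. We have $\frac1{q'}-\frac1q\leq\frac1n$, with equality only if $p=\frac{n+1}{n-1}$. Hence $\la g_k,J_2g_k\ra\to0$ by Lemma \ref{lem-cpt}, and \eqref{eq-upper} gives
\[
\Lambda\leq\liminf_{k\to\infty}\la g_k,J_1g_k\ra.
\]
If $p<\frac{n+1}{n-1}$, the right side is zero by Lemma \ref{lem-cpt}, although $\Lambda>0$. If $p=\frac{n+1}{n-1}$, it is at most $N$, contrary to Lemma \ref{lem-strict}. So $v\neq0$.

The function $u=\Lambda^{-1/(p-1)}v$ satisfies \eqref{eq-int} and $\|u\|_q^{p-1}\leq\Lambda^{-1}$. By Proposition \ref{prop-reg} it is a solution in $C^{2,\gamma}(\overline\Omega)$, and $u\geq2mR_0(u^p)>0$ in $\Omega$.

Finally, let $\tilde u$ be any nontrivial solution. By \eqref{eq-int} and \eqref{eq-norm}, $\|\tilde u\|_q\leq\Lambda\|\tilde u\|_q^p$, so $\|\tilde u\|_q\geq\|u\|_q$. Testing each equation with its own solution, we conclude that
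\[
I_m(\tilde u)=\Big(\frac12-\frac1q\Big)\|\tilde u\|_q^q\geq\Big(\frac12-\frac1q\Big)\|u\|_q^q=I_m(u).\qedhere
\]
\end{proof}

\section{Existence in $H^{1/2}$ supercritical case (Proof of Theorem \ref{thm-3})}\label{sec-sup}

By \eqref{eq-K}, the substitution $v=(2m)^{1/(p-1)}u$ turns \eqref{eq-int} into
\begin{equation}\label{eq-v}
v=(R_0+E_m)f(v),\qquad E_m=\frac1{\pi m}\int_m^\infty\rho(s)R_s\,ds.
\end{equation}
Since $0\leq\rho\leq1$ and $\int_m^\infty s^{-2}\,ds=1/m$, parts (1) and (3) of Lemma \ref{lem-res} give
\begin{equation}\label{eq-E}
\|E_mg\|_\infty\leq\frac{\|g\|_\infty}{\pi m^2}\quad(g\in C(\overline\Omega)),\qquad
\|E_mg\|_{C^1}\leq\frac C{m^2}\|g\|_{C^1}\quad(g\in C_0^1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-3}]
As $p<\frac{n+2}{n-2}$, classical regularity for \eqref{eq-LE} gives $u_\infty\in C^2(\overline\Omega)$. Let $X=C(\overline\Omega)$, and let $\mathcal L(X)$ be the space of bounded operators on $X$. Since $f\in C^1(\R)$, the map
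\[
F:X\times\mathcal L(X)\to X,\qquad F(v,E)=v-(R_0+E)f(v),
\]
is of class $C^1$, and $F(u_\infty,0)=0$. Its derivative in $v$ at this point is $\varphi\mapsto\varphi-R_0(p|u_\infty|^{p-1}\varphi)$. This is a compact perturbation of the identity and is injective by non-degeneracy, so it is invertible. The implicit function theorem gives a $C^1$ map $E\mapsto v(E)$ near $0$, with $v(0)=u_\infty$ and $F(v(E),E)=0$. By \eqref{eq-E}, for large $m$ the function $v_m=v(E_m)$ solves \eqref{eq-v} and satisfies
\[
\|v_m-u_\infty\|_\infty\leq Cm^{-2}.
\]
In particular $v_m\neq0$ for large $m$. By Proposition \ref{prop-reg}, $u_m=(2m)^{-1/(p-1)}v_m$ is a solution of \eqref{eq-main} in $C^2(\overline\Omega)$ which vanishes on $\partial\Omega$.

The functions $v_m$ are uniformly bounded, so $f(v_m)\in C_0^1$ satisfies $\|f(v_m)\|_{C^1}\leq C\|v_m\|_{C^1}$. Moreover, $R_0$ is bounded from $X$ to $C^1$, and
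\[
v_m-u_\infty=R_0\big(f(v_m)-f(u_\infty)\big)+E_mf(v_m).
\]
Using \eqref{eq-E} again, we obtain
\[
\|v_m-u_\infty\|_{C^1}\leq C\|v_m-u_\infty\|_\infty+\frac C{m^2}\|v_m\|_{C^1}
\leq\frac C{m^2}+\frac C{m^2}\|v_m-u_\infty\|_{C^1}.
\]
For large $m$ the last term is absorbed by the left side, which proves the theorem.
\end{proof}

\end{document}
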